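\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\SL}{\operatorname{SL}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Coeff}{\operatorname{Coeff}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\C}{\mathbf C}
\newcommand{\N}{\mathbf N}
\newcommand{\Z}{\mathbf Z}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\renewcommand{\L}{\mathcal L}
\newcommand{\ot}{\otimes}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\ka}{\kappa}
\newcommand{\eps}{\varepsilon}

\theoremstyle{definition}
\newtheorem{df}{Definition}[section]
\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\renewcommand{\thetheo}{\Alph{theo}}
\newtheorem{prop}[df]{Proposition}
\newtheorem{lem}[df]{Lemma}
\numberwithin{equation}{section}

\title{Quantum $\SL(3,\C)$'s without shape algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

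\begin{abstract}
We simplify the proof of Ohn's classification theorem for quantum
$\SL(3,\C)$'s. The correspondence with basic quantum data is established for
all data at once, and the elliptic case is solved by recognizing a perfect
square.
\end{abstract}

\maketitle

\section*{Introduction}

This note gives a simpler proof of the main theorem of Ohn's paper \cite{O2}.

The theorem concerns \emph{quantum $\SL(3)$'s}: cosemisimple Hopf algebras
whose simple comodules have the same dimensions and tensor product rules as
the simple modules of $\SL(3,\C)$. Such an $\A$ has two simple comodules of
dimension~$3$. Together with eight morphisms between their tensor products,
they form a tuple $\L_\A$. A \emph{basic quantum datum} (BQD) is a tuple $\L$
of the same kind, made of vector spaces and linear maps subject to the
equations~\eqref{coh} below. It has a universal Hopf algebra of symmetries
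$\A_\L$.

\begin{theo}[Ohn]\label{main}\leavevmode
\begin{enumerate}
\item[(a)] For every quantum $\SL(3)$ $\A$, the tuple $\L_\A$ is a BQD.
\item[(b)] For every BQD $\L$, the Hopf algebra $\A_\L$ is a quantum $\SL(3)$.
\item[(c)] These constructions induce mutually inverse bijections between
isomorphism classes of quantum $\SL(3)$'s and equivalence classes of BQDs.
\item[(d)] BQDs, and hence quantum $\SL(3)$'s, admit an explicit
classification. Up to equivalence, the BQDs are the nonelliptic ones listed in
\cite[Section~10]{O1} and the data $\L_\tau$ of Proposition~\ref{ell}, where
$\tau^3\ne0,1$. Two of the latter are equivalent if and only if
$\tau'^3=\tau^{\pm3}$.
\end{enumerate}
\end{theo}

Ohn proved this in two stages. In \cite{O1} he listed the BQDs outside one
class, called elliptic or Case~I.h. He checked from the list that a ``shape
algebra'' attached to $\L$ is Koszul with the expected dimensions, and deduced
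(b) for these data with the help of a Poincar\'e--Birkhoff--Witt theorem.
In \cite{O2} he solved the elliptic equations by three resultants, the last
one not computed by hand. He then exhibited the elliptic shape algebra as a
twist of a known one, and showed that such twists preserve Koszulity.

We replace both arguments. For (b), we observe that $\A_\L$ is the quotient of
a matrix bialgebra by the relation ``determinant $=1$'', and that the double
centralizer theorem describes this bialgebra completely. No shape algebra,
Koszul property or case distinction is needed. For the elliptic equations, a
substitution makes two of them linear and turns a third into a perfect square.
We also decide which of the solutions are equivalent.

Apart from textbook facts, we import one result: the list of nonelliptic BQDs
in \cite[Section~10]{O1}, which \cite{O2} also takes as given. We do not
rederive that list. It enters only in (d), whereas Ohn's proofs of (b) and (c)
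depend on it as well. No result of \cite{O2} is used.

The method for (b) comes from the theory of Hecke symmetries. The matrix
bialgebra is that of \cite{FRT}, its determinant and the quotient by it were
studied by Gurevich \cite{Gu}, and Ph\`ung H\^o Hai \cite{Hai} obtained the
cosemisimplicity and tensor product rules of the associated quantum general
linear groups from the double centralizer theorem. Related reconstruction
results are due to Kazhdan and Wenzl \cite{KW} and to Banica \cite{Ba}. The
Hecke symmetry of a BQD already appears in \cite{O1}. Our contribution to (b)
is to notice that this method suffices, and to give a direct proof. On the
classification side, the closest other works are those of Ewen and Ogievetsky
\cite{EO} on quantum $\operatorname{GL}(3)$'s and of Skryabin
\cite[Theorem~5.1]{Sk}, who shows by calculation that the symmetric algebra of
a Hecke symmetry is never a three-dimensional regular algebra of elliptic
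type~A.

Section~\ref{defsec} contains the definitions and a few identities.
Section~\ref{ellsec} classifies the elliptic BQDs. Sections~\ref{bialgsec}
and~\ref{detsec}, which do not depend on it, treat the matrix bialgebra and its
determinant. Theorem~\ref{main} is assembled in Section~\ref{proofsec}. Part~(a)
is known from \cite{O1}, and the Appendix gives a short proof for completeness.

{\bf Conventions.} The ground field is $\C$, and comodules are
finite-dimensional right comodules. The span of the matrix coefficients of a
comodule $M$ is $\Coeff(M)$. An identity map is often written $1$. We put
$[n]:=q^{n-1}+q^{n-3}+\dots+q^{1-n}$.

\section{Definitions and first identities}\label{defsec}

The simple $\SL(3)$-modules are indexed by pairs $(k,l)\in\N^2$, which we
identify with the partitions $(k+l,l)$. Let $d_\la$ be their dimensions and
$m_{\la\mu}^\nu$ their tensor product multiplicities. The representation ring
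of $\SL(3)$ is generated by the modules indexed by $(k,l)=(1,0)$ and $(0,1)$,
and these are the only simple ones of dimension~$3$.

\begin{df}\label{qdef}
A Hopf algebra is a \emph{quantum $\SL(3)$} if it is cosemisimple and its
simple comodules can be labelled $V_\la$ ($\la\in\N^2$) so that
$\dim V_\la=d_\la$ and $V_\la\ot V_\mu\simeq\bigoplus_\nu m_{\la\mu}^\nu V_\nu$.
\end{df}

Given vector spaces $V,W$ of dimension~$3$, consider linear maps
\begin{equation}\label{maps}
\begin{aligned}
A&:V\ot V\to W,& B&:W\ot W\to V,& C&:W\ot V\to\C,& D&:V\ot W\to\C,\\
a&:W\to V\ot V,& b&:V\to W\ot W,& c&:\C\to V\ot W,& d&:\C\to W\ot V,
\end{aligned}
\end{equation}
and put
\begin{gather*}
F:=(A\ot1)(1\ot a):V\ot W\to W\ot V,\\
G:=(1\ot A)(a\ot1):W\ot V\to V\ot W.
\end{gather*}

\begin{df}
These data form a \emph{BQD} if
\begin{subequations}\label{coh}
\begin{gather}
(1\ot C)(c\ot1)=1_V=(D\ot1)(1\ot d),\label{zig}\\
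Aa=1_W,\label{Aa}\\
C(A\ot1)=\om D(1\ot A),\qquad(1\ot a)c=\om(a\ot1)d,\label{cyc}\\
B=\om(C\ot1)(1\ot a),\qquad b=(A\ot1)(1\ot c),\label{Bb}\\
Dc=Cd=\ka,\label{loop}\\
GF=\rho(1+cD),\label{GF}\\
FG=\rho(1+dC),\label{FG}
\end{gather}
\end{subequations}
where $\om^3=1$, $\ka=[3]$, $\rho=[2]^{-2}$, and $q^2\ne0$ is either $1$ or
not a root of unity. \emph{Equivalence} of BQDs is generated by changes of
bases, rescalings of the eight maps, and the interchange of $(V,A,a,C,c)$ with
$(W,B,b,D,d)$.
\end{df}

For a quantum $\SL(3)$ $\A$, the tuple $\L_\A$ consists of $V=V_{(1,0)}$,
$W=V_{(0,1)}$ and suitably normalized nonzero comodule morphisms~\eqref{maps}.
For a BQD $\L$, the bialgebra $\A_\L$ is the universal one that coacts on $V$
and $W$ with all the maps~\eqref{maps} as morphisms. It is generated by the
entries of the two coaction matrices $t$ and $u$, with relations
$A(t\ot t)=uA$, $(t\ot t)a=au$, and so on. It is a Hopf algebra, because
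\eqref{zig} makes $V$ and $W$ dual to each other.

We record some consequences of \eqref{zig}--\eqref{cyc}, valid for any
$\om\ne0$. As $\dim V=\dim W$, condition \eqref{zig} implies that the four
pairings and copairings are nondegenerate and that
\begin{equation}\label{zig2}
(C\ot1)(1\ot c)=1_W=(1\ot D)(d\ot1).
\end{equation}
Let $E:V^{\ot3}\to\C$ and $e:\C\to V^{\ot3}$ be the two maps in \eqref{cyc}. We
also regard $e$ as a nonzero tensor. By \eqref{Aa},
\begin{gather}
c=(1\ot A)e,\quad\om d=(A\ot1)e,\quad C=E(a\ot1),\quad\om D=E(1\ot a),
\label{recover}\\
Fc=\om d,\qquad\om Gd=c,\qquad CF=\om D,\label{Fc}\\
(E\ot1)(1\ot e)=\om^2(D\ot1)(1\ot Aa\ot1)(1\ot d)=\om^2\,1_V.\label{central}
\end{gather}

Now suppose that all of \eqref{coh} holds. Put $U:=[2]\,aA$, and let $U_i$ be
$U$ acting on the factors $i,i+1$ of a tensor power of $V$. Composing
\eqref{FG} with $a\ot1$ and $A\ot1$, and \eqref{GF} with $1\ot a$ and $1\ot A$,
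gives
\begin{equation}\label{hecke}
U^2=[2]U,\qquad U_1U_2U_1-U_1=U_2U_1U_2-U_2=[2]\,\om^{-1}eE.
\end{equation}

\section{Classification of the elliptic BQDs}\label{ellsec}

Let $\L$ be a BQD. Identify $W$ with $V^*$ by means of $C$, and take dual bases
$x_i$ and $y_i$, indexed by $\Z/3$. Then $c=\sum x_i\ot y_i$. The datum is of
\emph{Type~I} if $\om=1$ and $D$ is also the canonical pairing. (In the notation
of \cite{O1,O2}, the second condition is $Q=1_V$.) In that case
$d=\sum y_i\ot x_i$, $\ka=3$, $\rho=\frac14$, and
\[
a(y_i)=\sum_{j,k}e^{ijk}x_j\ot x_k,\qquad A(x_i\ot x_j)=\sum_kE_{ijk}\,y_k.
\]
Condition \eqref{cyc} says that $e$ and $E$ are invariant under cyclic
permutations. Such tensors are sums of a symmetric and an alternating one, so
they form a space of dimension $11$. View the symmetric part of $e$ as a cubic
polynomial $s$ in the $x_i$. The BQD is \emph{elliptic} if it is of Type~I and
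$s$ defines a smooth plane cubic.

The result we import is the following: \emph{every BQD is equivalent either to
an elliptic one or to a member of the explicit list of nonelliptic BQDs in}
\cite[Section~10]{O1}. It remains to find the elliptic ones.

\begin{prop}\label{ell}
For $\tau\ne0$, the formulas
\begin{gather*}
a(y_i)=x_{i-1}\ot x_{i+1}-\tau\,x_i\ot x_i,\\
A(x_i\ot x_{i-1})=\tfrac12y_{i+1},\qquad
A(x_i\ot x_i)=-\tfrac1{2\tau}y_i,\qquad A(x_i\ot x_{i+1})=0
\end{gather*}
define a BQD $\L_\tau$ of Type~I, which is elliptic exactly when $\tau^3\ne1$.
Every elliptic BQD is equivalent to one of these. Two elliptic data $\L_\tau$,
$\L_{\tau'}$ are equivalent if and only if $\tau'^3=\tau^{\pm3}$.
\end{prop}

\begin{proof}
\emph{Step 1: normal form.} For $f,g:\Z/3\to\C$, consider the maps
\begin{equation}\label{hesse}
a(y_j)=\sum_rf_r\,x_{j+r}\ot x_{j-r},\qquad A(x_i\ot x_k)=g_{k-i}\,y_{-i-k}.
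\end{equation}
The corresponding $e$ and $E$ are cyclically invariant, and
$Aa=\sum_rf_rg_r\cdot1_W$. The cubic is
\[
s=f_0(x_0^3+x_1^3+x_2^3)+3(f_1+f_2)x_0x_1x_2,
\]
and it is smooth exactly when $f_0\ne0$ and $f_0^3+(f_1+f_2)^3\ne0$. Every
smooth cubic has this form in some basis (Hesse's normal form), and $f_1-f_2$
accounts for the alternating part of $e$. So in an elliptic BQD we may assume
that $a$ is as in \eqref{hesse}.

In any such basis, $A$ is then also as in \eqref{hesse}. To see this, consider
the linear map $E\mapsto Aa$ from cyclically invariant tensors to $\End W$. If
a matrix $(\xi_{il})$ annihilates its image, then
$\sum\xi_{il}e^{ijk}E_{jkl}=0$ for all symmetric $E$. This means that
$\sum\xi_{il}\,x_l\,\partial s/\partial x_i=0$. The three partial derivatives of
a smooth cubic form a regular sequence of quadrics, so they have no linear
syzygy, and $\xi=0$. Thus the map is onto, and the solutions of $Aa=1$ form an
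affine space of dimension $11-9=2$. The maps \eqref{hesse} with $\sum f_rg_r=1$
already fill such a space.

\emph{Step 2: the equations.} For the maps \eqref{hesse},
\begin{align*}
F(x_i\ot y_j)&=\sum_rf_r\,g_{j-i+r}\,y_{-i-j-r}\ot x_{j-r},\\
G(y_m\ot x_l)&=\sum_pf_p\,g_{l-m+p}\,x_{m+p}\ot y_{p-m-l}.
\end{align*}
Putting $j=i+n$ and $p=r+n+h$, we get
\[
GF(x_i\ot y_{i+n})=\sum_hK_{nh}\,x_{i+h}\ot y_{i+n+h},\qquad
K_{nh}:=\sum_rf_rf_{r+n+h}\,g_{r+n}g_{r+h}.
\]
So \eqref{GF} reads $4K_{nh}=\delta_{n0}+\delta_{h0}$. With $w_r:=f_rg_r$,
conditions \eqref{Aa} and \eqref{GF} are therefore equivalent to
\begin{gather}
w_0+w_1+w_2=1,\qquad w_0w_1+w_1w_2+w_2w_0=\tfrac14,\label{eqw}\\
\sum_rf_r^2g_{r+1}g_{r-1}=0,\qquad\sum_rg_r^2f_{r+1}f_{r-1}=0.\label{eqfg}
\end{gather}
(The equation $K_{00}=\sum w_r^2=\frac12$ follows from \eqref{eqw}.) Condition
\eqref{FG} adds nothing. Indeed, \eqref{GF} makes $F$ invertible, and then
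$FG=F(GF)F^{-1}=\rho(1+dC)$ by \eqref{Fc}.

The pair $f=(-\tau,0,1)$, $g=(-\frac1{2\tau},0,\frac12)$ solves these equations
and gives $\L_\tau$. Its cubic is smooth exactly when $\tau^3\ne1$.

\emph{Step 3: solving the equations.} Let $s$ be smooth. Suppose first that
some $w_r$ is zero. By \eqref{eqw}, $w_{r+1}=w_{r-1}=\frac12$. One of $f_r,g_r$
vanishes, and \eqref{eqfg} forces the other to vanish too. Smoothness excludes
$r=0$. After relabelling $x_i$ as $x_{-i}$ if necessary, we have $r=1$. Rescaling
$a$ and $A$ so that $f_2=1$, we obtain some $\L_\tau$.

Suppose now that no $w_r$ is zero, and put
\[
X_r:=f_r^2/g_r,\qquad Y_r:=g_r^2/f_r.
\]
Then \eqref{eqfg} becomes $\sum X_r=\sum Y_r=0$. Since $w_r=X_rY_r$, it follows
that $w_2-w_0-w_1=X_0Y_1+X_1Y_0$. Hence, by \eqref{eqw},
\begin{align*}
(X_0Y_1-X_1Y_0)^2&=(w_2-w_0-w_1)^2-4w_0w_1\\
&=(w_0+w_1+w_2)^2-4(w_0w_1+w_1w_2+w_2w_0)=0.
\end{align*}
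Thus $Y=z^3X$ for some $z\ne0$, and $f_r^3=X_r^2Y_r=(zX_r)^3$. As $\sum X_r=0$,
there are cube roots of unity $\eps_1,\eps_2$ with
\begin{equation}\label{line}
f_0+\eps_1f_1+\eps_2f_2=0.
\end{equation}

Let $\eps^3=1$, and let $\zeta$ be a primitive cube root of unity. The following
substitutions preserve the shape of
$e=\sum_{j,r}f_r\,x_j\ot x_{j+r}\ot x_{j-r}$:
\begin{align}
(x_0,x_1,x_2)&=(\eps x_0',x_1',x_2')&&\text{gives}\quad
f'=(f_0,\eps f_1,\eps f_2),\label{scale}\\
x_i&=\textstyle\sum_k\zeta^{ik}x_k'&&\text{gives}\quad
f'_n=3(f_0+\zeta^{-n}f_1+\zeta^nf_2).\notag
\end{align}
Choose $\eps$ and $n$ with $\eps^2=\eps_1\eps_2$ and $\eps\zeta^{-n}=\eps_1$, so
that $\eps\zeta^n=\eps_2$. After the two substitutions in turn, the new $f_n$ is
zero by \eqref{line}. Steps 1 and 2 apply in the new basis, and we are in the
first case.

\emph{Step 4: equivalences.} By \eqref{scale}, $\L_\tau$ is equivalent to
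$\L_{\tau/\eps}$. Next, in $\L_\tau$ we have
\begin{gather*}
2b(x_i)=y_{i+1}\ot y_{i-1}-\tau^{-1}y_i\ot y_i,\\
B(y_{i-1}\ot y_i)=x_{i+1},\qquad B(y_i\ot y_i)=-\tau x_i,\qquad
B(y_{i+1}\ot y_i)=0.
\end{gather*}
In the bases $y_{-i}$ and $x_{-i}$, the interchange of $\L_\tau$ is therefore
$\L_{1/\tau}$, up to rescaling.

It remains to see that changes of bases and rescalings preserve $\tau^3$.
Suppose that $\gamma\in\operatorname{GL}(V)$ carries the tensor
\[
e_\tau=\sum_ix_i\ot x_{i-1}\ot x_{i+1}-\tau\sum_ix_i^{\ot3}
\]
to a multiple of $e_{\tau'}$. The determinant of the matrix
$\bigl(\sum_ie_\tau^{ijk}x_i\bigr)_{j,k}$ is $(1-\tau^3)x_0x_1x_2$, so $\gamma$
preserves $x_0x_1x_2$ up to a scalar. Hence $\gamma x_i=z_ix_{\pi(i)}$ for a
permutation $\pi$. Comparing coefficients shows that $\pi$ is even and that
$\tau'=\tau z_i^3/(z_0z_1z_2)$ for each $i$. The product of these three equations
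is $\tau'^3=\tau^3$.
\end{proof}

\section{The matrix bialgebra and its comodules}\label{bialgsec}

In this section and the next, $\L$ is an arbitrary BQD. By \eqref{hecke}, the
operators $R_i:=q-U_i$ satisfy the braid relations and
$(R_i-q)(R_i+q^{-1})=0$. They make $V^{\ot n}$ a module over the Hecke algebra
$H_n$ of the symmetric group.

Since $q^2$ is $1$ or not a root of unity, $H_n$ has the representation theory
of the symmetric group \cite{GP,We2}. Precisely, $H_n$ is semisimple, and its
simple modules $S^\la$ are indexed by the partitions of $n$. The module
$S^{(1^n)}$ is the line on which every $U_i$ acts as $[2]$. The module induced
from the $H_m\ot H_n$-module $S^\la\ot S^\mu$ is
$\bigoplus_\nu c_{\la\mu}^\nu S^\nu$, where the $c_{\la\mu}^\nu$ are the
structure constants of the Schur functions $\chi_\la$.

Let $\B$ be the universal bialgebra that coacts on $V$ with $U$ as a morphism.
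It is generated by the entries of a matrix $t$, with relations
$U(t\ot t)=(t\ot t)U$. For a partition $\la$ of $n$, define the $\B$-comodule
\[
M_\la:=\Hom_{H_n}(S^\la,V^{\ot n}).
\]

\begin{prop}\label{schur}
The nonzero $M_\la$ are simple and pairwise nonisomorphic, and
\[
\B=\bigoplus_\la\Coeff(M_\la),\qquad
M_\la\ot M_\mu\simeq\bigoplus_\nu c_{\la\mu}^\nu M_\nu,\qquad
\dim M_\la=\chi_\la(1,1,1).
\]
In particular, $M_\la\ne0$ exactly when $\la$ has at most three rows.
\end{prop}

\begin{proof}
The part of $\B$ of degree $n$ is the quotient of $\End(V^{\ot n})^*$ by the
coefficients of the commutators $[U_i,t^{\ot n}]$. Its dual algebra is therefore
the commutant $\End_{H_n}(V^{\ot n})$. As $H_n$ is semisimple, this commutant is
$\prod_\la\End(M_\la)$. This proves the first assertion and the decomposition of
$\B$. The tensor product rule is Frobenius reciprocity applied to
\[
M_\la\ot M_\mu=\Hom_{H_m\ot H_n}(S^\la\ot S^\mu,V^{\ot(m+n)}).
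\]

Consequently, $\chi_\la\mapsto\dim M_\la$ is a homomorphism on the ring of
symmetric functions. That ring is generated by the $\chi_{(1^n)}$, so it suffices
to show that $\dim M_{(1^n)}=\binom3n$.

We have $M_{(1)}=V$, and $M_{(1^n)}=\bigcap_i\Im U_i\subset V^{\ot n}$ for
$n\ge2$. Thus $M_{(1^2)}=\Im a$ has dimension~$3$. By \eqref{cyc}, $e$ lies in
$M_{(1^3)}$. Conversely, for $x\in M_{(1^3)}$, equation \eqref{hecke} gives
$([2]^2-1)x=\om^{-1}E(x)e$, and $[2]^2-1=[3]\ne0$. So $M_{(1^3)}=\C e$. Finally,
a nonzero element $e\ot v=v'\ot e$ of $M_{(1^4)}$ would force
$e\in v'\ot V\ot V$. This is impossible, since $e=(1\ot a)c$ with $c$
nondegenerate and $a$ injective. Hence $M_{(1^n)}=0$ for $n\ge4$.
\end{proof}

\section{Setting the determinant equal to one}\label{detsec}

The \emph{determinant} is the grouplike element $\delta\in\B$ by which $\B$
coacts on the line $M_{(1^3)}=\C e$. Write $\C_\delta$ for this comodule, so that
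$e:\C_\delta\to V^{\ot3}$ is a morphism. By \eqref{hecke}, $eE$ is a morphism,
hence so is $E:V^{\ot3}\to\C_\delta$. Now \eqref{central} says that the identity
of $V$ is a morphism $V\ot\C_\delta\to\C_\delta\ot V$. In other words
$t\delta=\delta t$, and $\delta$ is central. Let
$\overline\B:=\B/(\delta-1)\B$ be the quotient bialgebra.

\begin{lem}\label{same}
We have $\overline\B\simeq\A_\L$.
\end{lem}

\begin{proof}
Over $\A_\L$, the maps $U$ and $e:\C\to V^{\ot3}$ are morphisms. This gives a
bialgebra map $\overline\B\to\A_\L$ with $t\mapsto t$.

Over $\overline\B$, the projection $aA$ is a morphism. So $W\simeq\Im a$ is a
comodule for which $a$ and $A$ are morphisms. The maps $e:\C\to V^{\ot3}$ and
$E:V^{\ot3}\to\C$ are morphisms as well, and the other six maps \eqref{maps} are
built from these four by \eqref{recover} and \eqref{Bb}. This gives a bialgebra
map $\A_\L\to\overline\B$ with $t\mapsto t$.

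Both algebras are generated by the entries of $t$, because $u=A(t\ot t)a$ in
$\A_\L$. So the two maps are mutually inverse.
\end{proof}

\begin{prop}\label{quot}
The $M_\la$ with $\la$ of at most two rows make $\A_\L\simeq\overline\B$ a
quantum $\SL(3)$. Its two simple comodules of dimension~$3$ are $V$ and $W$.
\end{prop}

\begin{proof}
If $\la$ has at most three rows, Pieri's rule and Proposition~\ref{schur} give
$\C_\delta\ot M_\la\simeq M_{\la+(1^3)}$. So multiplication by $\delta$ maps
$\Coeff(M_\la)$ onto $\Coeff(M_{\la+(1^3)})$. It does so bijectively, since both
spaces have dimension $(\dim M_\la)^2$.

Let $\B'$ be the sum of the $\Coeff(M_\la)$ with $\la$ of at most two rows. We
have just shown that multiplication $\C[\delta]\ot\B'\to\B$ is bijective. Hence
the subcoalgebra $\B'$ maps isomorphically onto $\overline\B$. So $\overline\B$ is
cosemisimple, and these $M_\la$ are exactly its simple comodules. Their
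dimensions are $\chi_\la(1,1,1)=d_\la$. Their tensor products are computed by the
coefficients $c_{\la\mu}^\nu$, discarding every $\nu$ with more than three rows
and deleting columns of height three from the others. This is the rule for
$\SL(3)$. Lastly, $M_{(1)}=V$ and $M_{(1^2)}\simeq W$.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{proofsec}

Part (a) is Propositions~\ref{rels} and~\ref{generic} of the Appendix, and part
(b) is Proposition~\ref{quot}.

We turn to (c). The Hopf algebra $\A$ determines its two simple comodules of
dimension~$3$ up to order, and the morphisms \eqref{maps} up to scalars. So it
determines $\L_\A$ up to equivalence. Equivalent BQDs have isomorphic Hopf
algebras by the universal property. By Proposition~\ref{quot}, $\L_{\A_\L}$ is
equivalent to $\L$.

Now let $\A$ be a quantum $\SL(3)$, and put $\A':=\A_{\L_\A}$. By (a) and (b),
$\A'$ is a quantum $\SL(3)$, with simple comodules $V'_\la$, say. The universal
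property gives a map $\varphi:\A'\to\A$. The induced homomorphism of Grothendieck
rings is an endomorphism of the representation ring of $\SL(3)$ that fixes the
generators $V$ and $W$, so it is the identity. Thus $V'_\la\simeq V_\la$ over
$\A$, and $\varphi$ maps $\Coeff(V'_\la)$ onto $\Coeff(V_\la)$. Both spaces have
dimension $d_\la^2$, and $\A'$ and $\A$ are their respective direct sums. Hence
$\varphi$ is an isomorphism.

Part (d) follows from Proposition~\ref{ell}, the nonelliptic list quoted just
before it, and (c).\qed

\section*{Appendix: The datum of a quantum $\SL(3)$}
\renewcommand{\thesection}{A}
\setcounter{df}{0}
\setcounter{equation}{0}

The two statements below are \cite[Propositions~3.1 and~3.2]{O1}. The first proof
is a shortened form of Ohn's, and the second uses Wenzl's recursion for
projections \cite{We1}. Let $\A$ be a quantum $\SL(3)$, with $V=V_{(1,0)}$ and
$W=V_{(0,1)}$.

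\begin{prop}\label{rels}
Nonzero morphisms \eqref{maps} exist and are unique up to scalars. They can be
normalized to satisfy \eqref{coh}, with $\om^3=1$, $\ka=[3]$ and $\rho=[2]^{-2}$
for some $q\ne0$ such that $[2]\ne0$.
\end{prop}

\begin{proof}
The first assertion follows from
\begin{gather*}
V\ot V\simeq W\oplus V_{(2,0)},\qquad W\ot W\simeq V\oplus V_{(0,2)},\\
V\ot W\simeq W\ot V\simeq\C\oplus V_{(1,1)}.
\end{gather*}
These rules also show that the left dual of $V$ is $W$ and that of $W$ is $V$. So
we can arrange \eqref{zig} and \eqref{Aa}. As $\C$ occurs once in $V^{\ot3}$, the
nonzero maps $C(A\ot1)$ and $D(1\ot A)$ are proportional, and so are $(1\ot a)c$
and $(a\ot1)d$. Replacing $(C,c)$ by a suitable $(zC,z^{-1}c)$ makes the two
ratios equal. This gives \eqref{cyc} for some $\om\ne0$. Then
$\om Cd=Ee=\om Dc$, which is \eqref{loop} for some scalar $\ka$. We have
$\ka\ne0$, since $\C$ occurs once in $V\ot W$.

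By Schur's lemma, $GF=\rho+\sigma\,cD$ and $FG=\rho'+\sigma'dC$ for some scalars.
By \eqref{Fc}, $GFc=c$ and $FGd=d$, so $\rho+\sigma\ka=1=\rho'+\sigma'\ka$. Taking
traces gives $9\rho+\sigma\ka=9\rho'+\sigma'\ka$. Hence $\rho'=\rho$ and
$\sigma'=\sigma$.

Define $B$ and $b$ by \eqref{Bb}. Contract the second equation of \eqref{cyc}
with $C$ on the left and $D$ on the right. By \eqref{zig2}, we get
\begin{equation}\label{twoB}
(1\ot D)(a\ot1)=\om(C\ot1)(1\ot a)=B.
\end{equation}
Compose these two expressions for $B$ with the map
$(1\ot A)(F\ot1)=(A\ot1)(1\ot G)$ from $V\ot W\ot V$ to $W\ot W$. By the first
equation of \eqref{cyc}, the result is
\[
\om^{-1}(1\ot C)(GF\ot1)=\om^2(D\ot1)(1\ot FG),
\]
that is,
\[
\rho(1\ot C)+\sigma(D\ot1)=\om^3\bigl(\rho(D\ot1)+\sigma(1\ot C)\bigr).
\]
So $\rho=\om^3\sigma$ and $\sigma=\om^3\rho$. As $\rho$ and $\sigma$ are not both
zero, $\om^3=\pm1$. Changing the signs of $C$ and $c$ changes that of $\om$, so we
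may assume $\om^3=1$. Then $\sigma=\rho$ and $\rho(1+\ka)=1$. It remains to choose
$q$ with $[2]^2=1+\ka$.
\end{proof}

\begin{prop}\label{generic}
Either $q^2=1$ or $q^2$ is not a root of unity.
\end{prop}

\begin{proof}
The comodule $V_{(k,0)}$ occurs once in $V^{\ot k}$. Let $p_k$ be the projection
onto it, acting on the first $k$ factors of any higher tensor power. For $i<k$, the
map $U_i$ factors through $V^{\ot(i-1)}\ot W\ot V^{\ot(k-i-1)}$, which does not
contain $V_{(k,0)}$. So $p_kU_i=U_ip_k=0$.

Since $V_{(k,0)}\ot V\simeq V_{(k+1,0)}\oplus V_{(k-1,1)}$, we have
$p_kp_{k+1}=p_{k+1}p_k=p_{k+1}$, and $p_k-p_{k+1}$ projects $V^{\ot(k+1)}$ onto a
simple comodule. Therefore
\[
T_k:=p_kU_kp_k=\theta_k(p_k-p_{k+1})
\]
for a scalar $\theta_k$, with $\theta_1=[2]$. By \eqref{twoB} and \eqref{central},
\[
(1\ot D)(aA\ot1)(1\ot c)=\om(E\ot1)(1\ot e)=1_V.
\]
Hence $(1\ot D)(T_k\ot1)(1\ot c)=[2]\,p_k\ne0$, and so $\theta_k\ne0$.

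Substitute $p_{k+1}=p_k-\theta_k^{-1}T_k$ for the middle projection in
$T_{k+1}^2$. As $p_k$ commutes with $U_{k+1}$, the relations \eqref{hecke} give
\[
T_{k+1}^2=[2]\,T_{k+1}-\theta_k^{-1}p_{k+1}U_{k+1}U_kU_{k+1}p_{k+1}
=\bigl([2]-\theta_k^{-1}\bigr)T_{k+1}.
\]
Thus $\theta_{k+1}=[2]-\theta_k^{-1}$. Since $[k+2]=[2][k+1]-[k]$, induction
yields $[k+1]=\theta_k[k]\ne0$ for all $k\ge1$. But $[n]=0$ when $q^2$ is a root
of unity of order $n\ge2$.
\end{proof}

\end{document}
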